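\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\M}{\mathsf{Mat}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
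\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\textsf{Joint and categorical valuations for matroid polytope subdivisions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which ranks of subsets, and which activities of bases, are jointly valuative under matroid subdivisions. The proof rests on a four-term relation which generates all subdivision relations, even at the level of complexes. This relation also identifies the valuative category of matroids with the homotopy category of Schubert matroids.
\end{abstract}

\section{\textsf{Introduction.}}

When a linear space degenerates, the polytope of its matroid breaks into smaller matroid polytopes. Such subdivisions govern Kapranov's quotients of Grassmannians \cite{Kap} and Speyer's tropical linear spaces \cite{Speyer}. A function of matroids which obeys inclusion-exclusion on all of them is called a \emph{valuation}.

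Consider matroids of rank $r$ on $[n]=\{1,\ldots,n\}$. A \emph{statistic} is a function $\varphi$ from these matroids to a set. We call it \emph{valuative} if, for each value $v$, the indicator function of the condition $\varphi(M)=v$ is a valuation. The two main theorems of Ardila, Fink and Rinc\'on \cite{AFR} say that for each single subset $A$, and each single $r$-subset $B$, the statistics
\[
r_M(A)\qquad\text{and}\qquad
\act_B(M)=\begin{cases}(E(B),I(B))&\text{if $B$ is a basis of $M$,}\\ *&\text{otherwise}\end{cases}
\]
are valuative. Here $E(B)$ and $I(B)$ are the sets of externally and internally active elements. They also proved that the ranks of a chain of subsets may be recorded together, and Derksen and Fink \cite{DF} showed that chains give a spanning set for all valuations.

Elias, Miyata, Proudfoot and Vecchi \cite{EMPV} then introduced a stronger notion, the \emph{valuative functor}, in which each inclusion-exclusion relation becomes a split exact sequence. They defined a triangulated category $\cV$, the \emph{valuative category}, through which all valuative functors factor, and computed its Grothendieck group.

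Our first goal is to give both theorems of \cite{AFR} a sharp form.

\medskip
\noindent\textbf{Theorems \ref{th:ranks} and \ref{th:activities}.}
\emph{Let $2\le r\le n-2$.
\begin{enumerate}
\item For a family $\cA$ of subsets of $[n]$, the statistic $(r_M(A))_{A\in\cA}$ is valuative if and only if all $A,A'\in\cA$ satisfy $|A\setminus A'|\le1$ or $|A'\setminus A|\le1$.
\item For a family $\cB$ of $r$-subsets of $[n]$, the statistic $(\act_B(M))_{B\in\cB}$ is valuative if and only if any two members of $\cB$, or else their complements, become equal when the least element of each is deleted.
\end{enumerate}
In these cases the inclusion-exclusion relations lift to split exact sequences.}
\medskip

The first statement alone contains the rank, activity and chain theorems of \cite{AFR}. Our second goal is to describe all valuative functors. Given a matroid $M$ and elements $i\ne j$, let $M^+$ be obtained by allowing $j$ to replace $i$ in any basis, let $M^-$ be obtained by allowing $i$ to replace $j$, and let $M^\pm$ be obtained by allowing both.

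\medskip
\noindent\textbf{Theorems \ref{th:category} and \ref{th:criterion}.}
\emph{A function $f$ is a valuation if and only if
\[
f(M)+f(M^\pm)=f(M^+)+f(M^-)
\]
for all $M,i,j$. A functor $\Phi$ is valuative if and only if all the sequences
\[
0\to\Phi(M^\pm)\to\Phi(M^+)\oplus\Phi(M^-)\to\Phi(M)\to0
\]
are split exact. The category $\cV$ is equivalent to the homotopy category of bounded complexes of Schubert matroids.}
\medskip

Section \ref{sec:prelim} collects the facts we need about matroid polytopes. Section \ref{sec:val} introduces valuative functors and two tools for working with them. Section \ref{sec:squares} proves the four-term criterion, and Section \ref{sec:joint} applies it to ranks and activities. In Section \ref{sec:res} we resolve any matroid by Schubert matroids and compute the morphisms between matroids in $\cV$. Section \ref{sec:related} compares these results with earlier ones.

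\section{\textsf{Preliminaries on matroids and their polytopes.}}\label{sec:prelim}

We follow \cite{Oxley} for matroid theory. Subdivisions preserve rank, so we fix $n$ and $r$ and write $\M$ for the set of matroids of rank $r$ on $[n]$. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and $A-e$. Put $e_A=\sum_{a\in A}e_a\in\R^n$ and $x(A)=\sum_{a\in A}x_a$, and let $\Delta=\{x\in[0,1]^n:x([n])=r\}$. The \emph{matroid polytope} of $M$ is
\[
Q(M)=\conv\{e_B:B\text{ a basis}\}=\{x\in\Delta:x(A)\le r_M(A)\text{ for all }A\}.
\]
We write $N\subseteq M$ when $Q(N)\subseteq Q(M)$, or equivalently when $r_N\le r_M$.

Given a chain of sets $A_1\subseteq\cdots\subseteq A_p$, the greedy algorithm produces a basis $B$ with $|B\cap A_l|=r_M(A_l)$ for all $l$. In particular, for any linear order on $[n]$, some basis dominates all the others componentwise.

By a \emph{lattice permutohedron} we will mean a polytope in the hyperplane $x([n])=r$ with integer vertices and with every edge parallel to some $e_a-e_b$. Those contained in $[0,1]^n$ are exactly the matroid polytopes \cite{GGMS}.

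\begin{lemma}\label{lem:closed}
Lattice permutohedra are closed under taking faces, Minkowski sums with a segment $[0,e_a-e_b]$, and nonempty intersections with $[0,1]^n$.
\end{lemma}

\begin{proof}
The first claim is clear, and the second holds because a face of a Minkowski sum is a sum of faces. For the third, cut by one hyperplane $x_c=t$ at a time, where $t\in\{0,1\}$. A new vertex is the point where an edge crosses the hyperplane. It is integral because $e_a-e_b$ has entries $0,\pm1$. A new edge is the intersection of the hyperplane with a $2$-face. The direction of that face is spanned by $e_a-e_b,e_b-e_d$ or by $e_a-e_b,e_{a'}-e_{b'}$, with distinct indices. In either plane, a line defined by $x_c=0$ is spanned by a difference of two unit vectors.
\end{proof}

\begin{definition}
Given any linear order $\prec$ on $[n]$ and elements $s_1\prec\cdots\prec s_r$, the sets $\{a_1\prec\cdots\prec a_r\}$ with $a_l\preceq s_l$ for all $l$ are the bases of a \emph{Schubert matroid}. We write $\Sch\subseteq\M$ for the set of these matroids.
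\end{definition}

If $S$ is such a matroid and $A_1\subset\cdots\subset A_n$ are the final segments of its order, then its bases are the $r$-sets $B$ with $|B\cap A_l|\le r_S(A_l)$ for all $l$. Therefore
\begin{equation}\label{eq:contain}
N\subseteq S\quad\Longleftrightarrow\quad r_N(A_l)\le r_S(A_l)\text{ for all }l.
\end{equation}
Conversely, for any chain of sets $A_l$ and any integers $c_l$, the set $\{x\in\Delta:x(A_l)\le c_l\text{ for all }l\}$ is empty or is the polytope of a Schubert matroid \cite{DF}.

A \emph{subdivision} of $M$ is a set of matroids $\Sigma=\{M_1,\ldots,M_m\}$ whose polytopes have union $Q(M)$, and any two of which are disjoint or meet in a proper face of each. The \emph{faces} of $\Sigma$ are the nonempty faces of the $Q(M_a)$, and we identify them with their matroids. For $J\subseteq[m]$ let $M_J$ be the matroid with polytope $\bigcap_{a\in J}Q(M_a)$, with $M_\emptyset=M$. Terms with empty intersection are omitted from all sums.

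\section{\textsf{Valuations and valuative functors.}}\label{sec:val}

\begin{definition}
A function $f$ from $\M$ to an abelian group is a \emph{valuation} if $\sum_{J\subseteq[m]}(-1)^{|J|}f(M_J)=0$ for every subdivision.
\end{definition}

Let $\kk$ be $\Z$ or a field. Regard $\M$ as a category with one morphism $M\to N$, the \emph{weak map}, whenever $N\subseteq M$. Its additive closure has formal finite direct sums of matroids as objects, with $\Hom(M,N)=\kk$ if $N\subseteq M$ and $\Hom(M,N)=0$ otherwise. Let $\cK$ be the homotopy category of bounded complexes in this additive closure. A functor $\Phi$ from $\M$ to a $\kk$-linear additive category can be applied termwise to such complexes. Triangulated subcategories are understood to be full and closed under isomorphism.

A subdivision $\Sigma$ gives a complex, with the usual \v{C}ech signs,
\[
C(\Sigma):\qquad M\longrightarrow\bigoplus_{|J|=1}M_J\longrightarrow\bigoplus_{|J|=2}M_J\longrightarrow\cdots.
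\]

\begin{definition}
A functor $\Phi$ is \emph{valuative} if every $\Phi(C(\Sigma))$ is split exact, that is, contractible. A functor to an abelian category is an \emph{exact valuation} if every $\Phi(C(\Sigma))$ is exact. Let $\cI\subseteq\cK$ be the triangulated subcategory generated by the $C(\Sigma)$. The \emph{valuative category} is the Verdier quotient $\cV=\cK/\cI$.
\end{definition}

A bounded exact complex of free $\kk$-modules is split exact, so the two notions agree for functors with free values.

\begin{example}
Call $\cY\subseteq\M$ \emph{order-convex} if $L\subseteq N\subseteq M$ and $L,M\in\cY$ imply $N\in\cY$. Such a set defines a functor $\kk_\cY$. It takes the value $\kk$ on $\cY$ and $0$ elsewhere, and it sends weak maps within $\cY$ to the identity. For $U\subseteq\R^n$, we write $i_U$ for the functor given by $\cY=\{M:Q(M)\cap U\ne\emptyset\}$.
\end{example}

Call $X\in\cK$ \emph{pointwise exact} if $i_{\{x\}}(X)$ is exact for every $x\in\R^n$. These complexes form a triangulated subcategory $\cE$, closed under direct summands. For $x\in Q(M)$, the complex $i_{\{x\}}(C(\Sigma))$ is the augmented cochain complex of a nonempty simplex, and for other $x$ it is zero. Hence $\cI\subseteq\cE$.

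We need a standard fact on semiorthogonal decompositions; see \cite[\S1]{BK}.

\begin{lemma}\label{lem:sod}
Let a triangulated category $\cT$ be generated by two triangulated subcategories $\cS$ and $\cJ$.
\begin{enumerate}
\item If $\Hom(\cS,\cJ)=0$, then $\cJ=\{X:\Hom(\cS,X)=0\}$. Moreover $\Hom_\cT(S,X)=\Hom_{\cT/\cJ}(S,X)$ for $S\in\cS$, and $\cS\to\cT/\cJ$ is an equivalence.
\item If $\Hom(\cJ,\cS)=0$, then $\cJ=\{X:\Hom(X,\cS)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, consider the objects $X$ which fit in a triangle $S\to X\to J\to S[1]$ with $S\in\cS$ and $J\in\cJ$. A morphism between two of them lifts to their first terms, so by the $3\times3$ lemma its cone also fits in such a triangle. Thus every object does. If $\Hom(\cS,X)=0$, then the triangle gives $\Hom(S,S)=0$, so $X\cong J$. For any $S\in\cS$, the functor $\Hom(S,-)$ inverts the morphisms with cone in $\cJ$, so it is unchanged in the quotient. The equivalence follows. The second part is dual.
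\end{proof}

Our first tool deals with complexes which live on a single subdivision.

\begin{proposition}\label{prop:local}
Let $\Sigma$ be a subdivision, and let $\cP$ be the set of matroids whose polytopes are unions of faces of $\Sigma$. Every pointwise exact complex with terms in $\cP$ lies in $\cI$.
\end{proposition}

\begin{proof}
Let $\cT\subseteq\cK$ be generated by $\cP$, and let $\cS$ be generated by the faces of $\Sigma$. For $N\in\cP$, the maximal faces of $\Sigma$ inside $Q(N)$ form a subdivision $\Sigma_N$ of $N$. Let $\cJ$ be generated by the $C(\Sigma_N)$. The first term of $C(\Sigma_N)$ is $N$ and the others are sums of faces, so $\cS$ and $\cJ$ generate $\cT$.

Let $F$ be a face and let $x$ lie in its relative interior. For $N\in\cP$ we have $F\subseteq N$ exactly when $x\in Q(N)$. So for a complex $X$ with terms in $\cP$, the complex $\Hom(X,F)$ is dual to $i_{\{x\}}(X)$. If $X$ is pointwise exact, it follows that $\Hom_\cT(X,\cS)=0$. This applies in particular to the generators of $\cJ$. The second part of Lemma \ref{lem:sod} now gives $X\in\cJ\subseteq\cI$.
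\end{proof}

The definitions in \cite{EMPV} use a cellular complex in place of $C(\Sigma)$. It consists of $M$ followed by the interior faces of $\Sigma$ in decreasing dimension. That complex is also pointwise exact: at $x\in Q(M)$, the interior faces compute the Borel--Moore homology of the relative interior of the tangent cone, and $M$ maps to the fundamental class. The proof above works word for word with either kind of complex, so both kinds generate $\cI$. We will see that $\cI$ is closed under direct summands, so our definitions agree with theirs.

Our second tool lifts the valuations of \cite[Section 4]{AFR}.

\begin{proposition}\label{prop:orth}
Let $X$ be pointwise exact. Then $i_U(X)$ is exact for every convex $U\subseteq\R^n$, and $\Hom_\cK(S,X[p])=0$ for all $S\in\Sch$ and $p\in\Z$.
\end{proposition}

\begin{proof}
Send each matroid $N$ to the constant sheaf $\kk$ on the closed subset $Q(N)\cap U$ of $U$, and each weak map to restriction. Then $X$ becomes a bounded complex of sheaves on $U$. Its stalks are the $i_{\{x\}}(X)$, so it is exact. Since each $Q(N)\cap U$ is convex, these sheaves have no higher cohomology. Hence the complex of global sections, which is $i_U(X)$, is exact.

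Now take the sets $A_l$ of \eqref{eq:contain}. For $J\subseteq[n]$ and $N\in\M$ put
\[
U_J=\{x:x(A_l)>r_S(A_l)\text{ for all }l\in J\},\qquad J(N)=\{l:r_N(A_l)>r_S(A_l)\}.
\]
One basis of $N$ attains all the ranks $r_N(A_l)$, so $Q(N)$ meets $U_J$ exactly when $J\subseteq J(N)$. Also, $N\subseteq S$ exactly when $J(N)=\emptyset$. Write $h_S=\Hom(S,-)$ and consider the sequence of functors
\[
0\to h_S\to i_{U_\emptyset}\to\bigoplus_{|J|=1}i_{U_J}\to\bigoplus_{|J|=2}i_{U_J}\to\cdots.
\]
At $N$ it is an isomorphism $\kk\to\kk$ if $J(N)=\emptyset$, and the augmented cochain complex of a simplex otherwise. So it is exact. Each $i_{U_J}(X)$ is exact, and therefore so is $h_S(X)$, whose cohomology groups are the $\Hom_\cK(S,X[p])$.
\end{proof}

\section{\textsf{A generating family of relations.}}\label{sec:squares}

\begin{definition}
Let $M\in\M$ and let $i\ne j$ be elements of $[n]$. The bases of $M^+$ are the bases of $M$ together with the sets $B-i+j$, where $B$ is a basis with $i\in B$ and $j\notin B$. Define $M^-$ by exchanging the roles of $i$ and $j$. The bases of $M^\pm$ are those of $M^+$ together with those of $M^-$. The \emph{square} of $(M,i,j)$ is the complex
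\[
M^\pm\xrightarrow{\ (1,1)\ }M^+\oplus M^-\xrightarrow{\ (1,-1)\ }M.
\]
\end{definition}

Lemma \ref{lem:square} will show that these are matroids. We first look at two examples.

\begin{example}\label{ex:oct}
Let $X$ and $Y$ be disjoint pairs in $[n]$, and let $N$ be a matroid of rank $r-2$ on the remaining elements. Let $M$ be the direct sum of $N$ with copies of $U_{1,2}$ on $X$ and on $Y$. Take $j\in X$ and $i\in Y$. The new bases of $M^+$ are the sets $X\cup B_0$, and those of $M^-$ are the sets $Y\cup B_0$, where $B_0$ is a basis of $N$. For $n=4$ this is the subdivision of an octahedron into two pyramids.
\end{example}

\begin{example}
Let $M$ have rank $2$ and parallel classes $12$, $34$ and $5$, and take $i=3$ and $j=1$. Then $M^+$ gains the basis $12$, $M^-$ gains the basis $34$, and $M^\pm=U_{2,5}$. All four polytopes have the same dimension, so this square is not a subdivision.
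\end{example}

\begin{lemma}\label{lem:square}
$M^+$, $M^-$ and $M^\pm$ are matroids, and every square lies in $\cI$.
\end{lemma}

\begin{proof}
Put $Q=Q(M)$ and $\alpha=e_j-e_i$. Let $Q^+$, $Q^-$ and $Q^\pm$ be the intersections of $[0,1]^n$ with $Q+[0,1]\alpha$, $Q+[-1,0]\alpha$ and $Q+[-1,1]\alpha$, respectively. They are matroid polytopes by Lemma \ref{lem:closed}.

Suppose $e_{B}-t\alpha\in Q$ for an $r$-set $B$ and some $0<t\le1$. Then $j\in B$ and $i\notin B$, and this point lies on the edge of $\Delta$ from $e_B$ to $e_{B-j+i}$. That edge meets $Q$ in a face of $Q$, so $B-j+i$ is a basis of $M$. The case $t<0$ is symmetric. Hence the vertices of $Q^+,Q^-,Q^\pm$ are given exactly by the bases of $M^+,M^-,M^\pm$.

For $x\in Q+[-1,1]\alpha$, the numbers $t\in[-1,1]$ with $x-t\alpha\in Q$ form a closed interval. Let $t(x)$ be the one closest to $0$. Inside $Q^\pm$ we have
\[
Q^+=\{t\ge0\},\qquad Q^-=\{t\le0\},\qquad Q=\{t=0\}.
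\]
Thus $Q^+\cup Q^-=Q^\pm$ and $Q^+\cap Q^-=Q$, so the square is pointwise exact.

The graph of $|t|$ is the lower boundary of the polytope
\[
(Q\times\{0\})+\conv\{(-\alpha,1),(0,0),(\alpha,1)\}.
\]
Its lower faces project to a polyhedral complex with support $Q+[-1,1]\alpha$. Each cell has the form $F+T\alpha$, where $F$ is a face of $Q$ and $T$ is a face of $[0,1]$ or of $[-1,0]$. In particular each cell is a lattice permutohedron. For $y\in F$ and $\tau\in T$, the point $(y+\tau\alpha,|\tau|)$ is on the lower boundary, so $t(y+\tau\alpha)=\tau$. Therefore $t$ is affine on each cell and does not change sign there.

Intersect these cells with $[0,1]^n$. By Lemma \ref{lem:closed}, the maximal intersections form a subdivision of $M^\pm$. On each of its faces, the conditions $t\ge0$, $t\le0$ and $t=0$ define faces or are empty. So $Q^+$, $Q^-$ and $Q$ are unions of faces, and Proposition \ref{prop:local} applies.
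\end{proof}

Call a square \emph{proper} if $M^+\ne M$ and $M^-\ne M$. The next lemma is a form of the known fact that shifted matroids are Schubert matroids \cite{Ardila}.

\begin{lemma}\label{lem:shifted}
A matroid which has no proper square is a Schubert matroid.
\end{lemma}

\begin{proof}
Write $i\to j$ if $M^+=M$ for the triple $(M,i,j)$. Suppose that $i\to j\to l$ with $i,j,l$ distinct, and let $B$ be a basis containing $i$ but not $l$. If $j\notin B$, replace $i$ by $j$ and then $j$ by $l$. If $j\in B$, replace $j$ by $l$ and then $i$ by $j$. Either way $B-i+l$ is a basis, so $i\to l$.

By hypothesis, any two elements are comparable under this transitive relation. So there is a linear order in which $j\prec i$ implies $i\to j$. Let $s_1\prec\cdots\prec s_r$ be the basis which dominates all the others. Any set $a_1\prec\cdots\prec a_r$ which it dominates is a basis, as we see by replacing $s_1$ by $a_1$, then $s_2$ by $a_2$, and so on.
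\end{proof}

From now on, choose one proper square for each matroid outside $\Sch$. Let $\cS\subseteq\cK$ be the triangulated subcategory generated by $\Sch$. It is equivalent to the homotopy category of bounded complexes of Schubert matroids.

\begin{theorem}\label{th:category}
The chosen squares generate $\cI$, and
\[
\cI=\cE=\{X\in\cK:\Hom(\cS,X)=0\}.
\]
The functor $\cS\to\cV$ is an equivalence, and $\Hom_\cV(S,X)=\Hom_\cK(S,X)$ for all $S\in\cS$ and $X\in\cK$.
\end{theorem}

\begin{proof}
Let $\cJ$ be generated by the chosen squares. Lemma \ref{lem:square} and Proposition \ref{prop:orth} give
\[
\cJ\subseteq\cI\subseteq\cE\subseteq\{X:\Hom(\cS,X)=0\}.
\]
A matroid $M\notin\Sch$ lies in the triangulated subcategory generated by its chosen square and by $M^+,M^-,M^\pm$. These three matroids have more bases than $M$. By downward induction on the number of bases, $\cS$ and $\cJ$ generate $\cK$. Now apply the first part of Lemma \ref{lem:sod}.
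\end{proof}

\begin{theorem}\label{th:criterion}
For a functor $\Phi$ on $\M$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ is valuative.
\item $\Phi$ sends the chosen squares to split exact sequences.
\item $\Phi$ sends all squares to split exact sequences.
\item $\Phi$ sends all pointwise exact complexes to split exact sequences.
\end{enumerate}
The same holds for exact valuations, with the word ``split'' removed. A function $f$ is a valuation if and only if
\begin{equation}\label{eq:four}
f(M)+f(M^\pm)=f(M^+)+f(M^-)
\end{equation}
for the chosen squares, or equivalently for all squares.
\end{theorem}

\begin{proof}
The complexes $X$ for which $\Phi(X)$ is split exact form a triangulated subcategory of $\cK$. So do those for which $\Phi(X)$ is exact. For a function $f$, put $f(X)=\sum_M\chi(\kk_{\{M\}}(X))f(M)$, where $\chi$ is the Euler characteristic. This is the alternating sum of $f$ over the terms of $X$. It is homotopy invariant and additive on triangles, so the $X$ with $f(X)=0$ also form a triangulated subcategory. In each case the result follows from Theorem \ref{th:category} and Lemma \ref{lem:square}.
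\end{proof}

Each chosen relation \eqref{eq:four} expresses $f(M)$ through larger matroids, so none of them can be dropped. For the same reason, arbitrary values on $\Sch$ extend uniquely to a valuation, which recovers a theorem of \cite{DF}.

\section{\textsf{Jointly valuative subset ranks and basis activities.}}\label{sec:joint}

A statistic $\varphi$ is valuative exactly when the map sending $M$ to the generator $\langle\varphi(M)\rangle$ of a free abelian group is a valuation. Any function of a valuative statistic is therefore valuative. We say that $\varphi$ \emph{lifts} if each of its fibers $\cY$ is order-convex and each $\kk_\cY$ is a valuative functor.

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item A valuative statistic with order-convex fibers lifts.
\item Let $\varphi_1,\ldots,\varphi_m$ be valuative statistics. Then $(\varphi_1,\ldots,\varphi_m)$ fails to be valuative if and only if there are a square and indices $a,b$ with
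\[
\varphi_a(M^+)\ne\varphi_a(M)\qquad\text{and}\qquad\varphi_b(M^-)\ne\varphi_b(M).
\]
In particular, it is valuative if and only if every pair $(\varphi_a,\varphi_b)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\langle\varphi\rangle$, equation \eqref{eq:four} says that
\begin{equation}\label{eq:pair}
\varphi(M)=\varphi(M^+)\quad\text{and}\quad\varphi(M^-)=\varphi(M^\pm),
\end{equation}
or that the same holds with $M^+$ and $M^-$ exchanged. So the functor of a fiber sends a square to zero, to an isomorphism $\kk\to\kk$, or to the split exact sequence $\kk\to\kk^2\to\kk$. Theorem \ref{th:criterion} gives the first part.

If $a$ and $b$ exist, both alternatives fail for the joint statistic. Otherwise, in a given square we may assume that $\varphi_a(M^+)=\varphi_a(M)$ for all $a$. Then \eqref{eq:four} for $\langle\varphi_a\rangle$ gives $\varphi_a(M^-)=\varphi_a(M^\pm)$, and the joint statistic satisfies \eqref{eq:pair}.
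\end{proof}

\subsection{\textsf{Ranks of a family of subsets.}}

Call a family $\cA$ \emph{almost nested} if $|A\setminus A'|\le1$ or $|A'\setminus A|\le1$ for all $A,A'\in\cA$.

\begin{theorem}\label{th:ranks}
If $\cA$ is almost nested, then the statistic $(r_M(A))_{A\in\cA}$ is valuative and lifts. If $2\le r\le n-2$ and $\cA$ is not almost nested, then this statistic is not valuative.
\end{theorem}

For the remaining values of $r$ we have $\M=\Sch$, and every statistic is valuative.

\begin{proof}
Suppose that $r_{M^+}(A)>r_M(A)$. Then $M$ has a basis $B$ with $i\in B$, $j\notin B$ and $|(B-i+j)\cap A|>r_M(A)$. This forces $j\in A$, $i\notin A$ and $|B\cap A|=r_M(A)$. So $B\cap A$ spans $A$ and avoids $j$, while $(B\cap A)+i$ is independent. Taking closures in $M$, we have shown that
\begin{equation}\label{eq:up}
j\in A,\qquad j\in\cl(A-j),\qquad i\notin\cl(A).
\end{equation}
Symmetrically, $r_{M^-}(A')>r_M(A')$ implies
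\begin{equation}\label{eq:down}
i\in A',\qquad i\in\cl(A'-i),\qquad j\notin\cl(A').
\end{equation}
Suppose that both occur. Then $j\in A\setminus A'$. Also $A-j\not\subseteq A'$, since $j$ is in the closure of the first set and not of the second. Hence $|A\setminus A'|\ge2$, and likewise $|A'\setminus A|\ge2$.

So if $\cA$ is almost nested, one of $r_{M^+}$ and $r_{M^-}$ agrees with $r_M$ on all of $\cA$. Since $r_{M^\pm}=\max(r_{M^+},r_{M^-})$, the other agrees with $r_{M^\pm}$ on $\cA$. This verifies \eqref{eq:four}. Ranks are monotone in $M$, so the fibers are order-convex and the statistic lifts.

Conversely, suppose that $A,A'\in\cA$ admit pairs $X\subseteq A\setminus A'$ and $Y\subseteq A'\setminus A$. As $0\le r-2\le n-4$, we may take $N$ uniform in Example \ref{ex:oct}. Then $r_{M^+}(A)=r_M(A)+1$ and $r_{M^-}(A')=r_M(A')+1$, so \eqref{eq:four} fails.
\end{proof}

\begin{example}
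A chain has at most $n+1$ members. The empty set, the $(n-1)$-subsets, and the sets $[l-1]+e$ with $1\le l\le e\le n$ form an almost nested family with $\binom n2+2n-1$ members. For $2\le r\le n-2$, no larger number of ranks is jointly valuative. Indeed, an almost nested family listed by increasing size satisfies $|A_a\setminus A_b|\le1$ for $a<b$. Frankl, F\"uredi and Pach \cite{FFP} showed that such a sequence of distinct sets has at most $\binom n2+2n-1$ terms.
\end{example}

\subsection{\textsf{Activities of a family of bases.}}

Let $B$ be a basis. An element $e\notin B$ is \emph{externally active} if no $B-b+e$ with $b\in B$ and $b<e$ is a basis. An element $e\in B$ is \emph{internally active} if no $B-e+a$ with $a\notin B$ and $a<e$ is a basis. For any $A\subseteq[n]$ and $e\in[n]$, put
\[
L_e(A)=\{a\in A:a>e\},\qquad U_e(A)=[e-1]\cup L_e(A).
\]
Fundamental circuits and cocircuits show that the active sets of a basis $A$ are
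\begin{equation}\label{eq:act}
E(A)=\{e:e\in\cl(L_e(A))\},\qquad I(A)=\{e:e\notin\cl(U_e(A))\}.
\end{equation}
We use these formulas to define $E(A)$ and $I(A)$ for every subset, in the spirit of Gordon and Traldi \cite{GT}.

\begin{lemma}\label{lem:act}
For every $A\subseteq[n]$, the family
\[
\cA(A)=\{L_e(A),\ L_e(A)+e,\ U_e(A),\ U_e(A)+e\ :\ e\in[n]\}
\]
is almost nested. Consequently the statistic $(r_M(A),E(A),I(A))$ is valuative.
\end{lemma}

\begin{proof}
For $e\ge f$, each of $(L_e+e)\setminus L_f$, $(U_f+f)\setminus U_e$ and $(L_e+e)\setminus U_f$ is contained in $\{e\}$. For $e<f$, the set $(L_e+e)\setminus U_f$ is contained in $\{f\}$. These inclusions cover all pairs. The set $A$ equals $L_1$ or $L_1+1$, so the statistic is a function of the ranks on $\cA(A)$.
\end{proof}

This statistic refines both $r_M(A)$ and, when $|A|=r$, $\act_A(M)$. Thus the two main theorems of \cite{AFR} follow from a single instance of Theorem \ref{th:ranks}. We can now decide when several bases may be followed at once. Write $\overline B=[n]\setminus B$.

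\begin{theorem}\label{th:activities}
Let $2\le r\le n-2$ and let $\cB$ be a family of $r$-subsets of $[n]$. The statistic $(\act_B(M))_{B\in\cB}$ is valuative if and only if all $B,B'\in\cB$ satisfy
\begin{equation}\label{eq:min}
B-\min B=B'-\min B'\qquad\text{or}\qquad\overline B-\min\overline B=\overline{B'}-\min\overline{B'}.
\end{equation}
In that case it lifts.
\end{theorem}

For instance, when $n=6$ and $r=3$, the activities of $156$, $256$, $356$ and $456$ are jointly valuative. Those of $135$ and $136$ are not, although the ranks of these two sets are.

\begin{proof}
Enlarging a matroid keeps $B$ a basis and can only shrink $E(B)$ and $I(B)$. So the fibers are order-convex. By Lemma \ref{lem:stat}, it remains to decide when a pair $(\act_B,\act_{B'})$ is valuative.

Let $s=\min B$ and $C=B-s$. We have $B=L_s(C)+s$, and for $e\ge s$ we have $L_e(B)=L_e(C)$ and $U_e(B)=U_e(C)$. When $B$ is a basis, every $e<s$ is externally active. So by \eqref{eq:act}, $\act_B$ is a function of the ranks on $\cA(C)$. The same conclusion holds for $s=\min\overline B$ and $C=B+s$: now $B=U_s(C)$, and every $e<s$ is internally active when $B$ is a basis. Under \eqref{eq:min}, one set $C$ serves for both $B$ and $B'$. The pair is then valuative by Lemma \ref{lem:act} and Theorem \ref{th:ranks}.

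Now suppose that \eqref{eq:min} fails. We use Example \ref{ex:oct} to find a square in which one statistic changes from $M$ to $M^+$ and the other changes from $M$ to $M^-$.

If $|B\setminus B'|\ge2$, take $X\subseteq B\setminus B'$, $Y\subseteq B'\setminus B$ and $N$ uniform. Neither set is a basis of $M$, while $B$ is a basis of $M^+$ and $B'$ is a basis of $M^-$.

Otherwise we may write $B=C+s$ and $B'=C+t$ with $s<t$. The failure of \eqref{eq:min} gives elements $p\in C$ and $q\notin B\cup B'$, both smaller than $t$. Let $N$ have $C-p$ as its only basis.

If $p<q$, take $X=\{p,s\}$ and $Y=\{q,t\}$. Then $B$ is a basis of $M^+$ but not of $M$. The set $B'$ is a basis of $M$ in which $q$ can replace only $t$, so $q$ is externally active. In $M^-$ it can also replace $p$, and is no longer active.

If $q<p$, take $X=\{p,t\}$ and $Y=\{q,s\}$. Then $B'$ is a basis of $M^+$ but not of $M$. The set $B$ is a basis of $M$ in which $p$ can be replaced only by $t$, so $p$ is internally active. In $M^-$ it can also be replaced by $q$, and is no longer active.
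\end{proof}

Once lifted, ranks and activities are each strong enough to detect every nonzero object of $\cV$.

\begin{proposition}
For $X\in\cK$ the following are equivalent:
\begin{enumerate}
\item $X$ is zero in $\cV$.
\item $\kk_\cY(X)$ is exact for every fiber $\cY$ of every $\act_B$, for every linear order on $[n]$.
\item $\kk_\cY(X)$ is exact for every fiber $\cY$ of the rank statistic of every maximal chain.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement implies the second because $\act_B$ lifts. Assume the second, and order $[n]$ so that a given maximal chain consists of the initial segments. The ranks along the chain carry the same information as the greedy basis, which is the only basis $B$ with $I(B)=B$. So a fiber $\cY$ of this rank statistic is a union of fibers of $\act_B$. The conditions $|E(B)|\ge c$ filter $\kk_\cY$ by subfunctors, and the quotients are direct sums of functors of fibers of $\act_B$. This gives the third statement.

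Assume the third. By \eqref{eq:contain}, the conditions $\sum_lr_N(A_l)\le c$ filter $h_S$ in the same way, by fibers of the rank statistic of a maximal chain. So $h_S(X)$ is exact for all $S\in\Sch$, and $X\in\cI$ by Theorem \ref{th:category}.
\end{proof}

\section{\textsf{Resolutions by Schubert matroids.}}\label{sec:res}

We now make the equivalence $\cS\simeq\cV$ explicit. A flat is \emph{cyclic} if it is a union of circuits. The cyclic flats of $M$ form a lattice $\cZ(M)$ with join $F\vee G=\cl(F\cup G)$, in which rank and nullity increase strictly along chains \cite{BdM}. Let $\hat0$ and $\hat1$ be its least and greatest elements.

Let $\cC$ be the set of chains in $\cZ(M)\setminus\{\hat0,\hat1\}$, including the empty chain, ordered by inclusion. For $C\in\cC$, let $S_C\supseteq M$ be the Schubert matroid with polytope
\[
\{x\in\Delta:x(F)\le r_M(F)\text{ for all }F\in C\cup\{\hat0,\hat1\}\}.
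\]
Define a complex $R(M)$ by
\[
R(M)^{-p}=\bigoplus_{C_0\subsetneq\cdots\subsetneq C_p}S_{C_0}.
\]
The differential is the alternating sum of the deletions of the $C_l$, where deleting $C_0$ uses the weak map $S_{C_0}\to S_{C_1}$. The weak maps $S_C\to M$ give a morphism $R(M)\to M$. Below, the homology of a poset is that of its order complex, and the empty poset has reduced homology $\kk$ in degree $-1$.

\begin{theorem}\label{th:res}
The morphism $R(M)\to M$ is an isomorphism in $\cV$. For all $M,N\in\M$,
\[
\Hom_\cV(M,N[p])\cong\widetilde H^{p-1}\bigl(\{F\in\cZ(M):r_N(F)>r_M(F)\};\kk\bigr).
\]
If $0<r<n$, then $R(M)$ has length at most $\min(r,n-r)-1$, and some matroid has no shorter resolution by Schubert matroids.
\end{theorem}

\begin{proof}
For $W\subseteq\cZ(M)$, let $D(W)$ be the quotient of the chain complex of $\cC$ spanned by the flags for which $C_0\cup\{\hat0,\hat1\}$ avoids $W$. We claim that $H_p(D(W))\cong\widetilde H_{p-1}(W)$, and similarly in cohomology. If $W$ contains $\hat0$ or $\hat1$, then $D(W)=0$ and $W$ is a cone. Otherwise $D(W)$ is the chain complex of $\cC$ relative to $\cC'=\{C:C\cap W\ne\emptyset\}$. The poset $\cC$ has a least element, so it is contractible. The map $C\mapsto C\cap W$ is a deformation retraction of $\cC'$ onto the poset of nonempty chains in $W$. The claim follows.

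For $x\notin\Delta$, the functor $i_{\{x\}}$ is zero. For $x\in\Delta$, put $\psi(A)=x(A)-r_M(A)$ and $W=\{F\in\cZ(M):\psi(F)>0\}$, so that $i_{\{x\}}(R(M))=D(W)$. The function $\psi$ does not decrease when we pass to the closure of $A$, or when we delete a coloop of $M|A$. So its maximum over all subsets is attained at a cyclic flat $F^*$.

If $x\in Q(M)$, then $W=\emptyset$ and $D(W)\to\kk$ is a quasi-isomorphism. If $x\notin Q(M)$, then $F^*\in W$. For $F\in W$, submodularity of rank gives
\[
\psi(F\vee F^*)\ge\psi(F\cup F^*)\ge\psi(F)+\psi(F^*)-\psi(F\cap F^*)\ge\psi(F)>0.
\]
So the inequalities $F\le F\vee F^*\ge F^*$ contract $W$, and $D(W)$ is exact. Thus the cone of $R(M)\to M$ is pointwise exact, and it vanishes in $\cV$ by Theorem \ref{th:category}.

The same theorem gives $\Hom_\cV(M,N[p])\cong\Hom_\cK(R(M),N[p])$. The complex $\Hom(R(M),N)$ is dual to $D(W)$ for $W=\{F:r_N(F)>r_M(F)\}$, which proves the formula.

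Let $m=\min(r,n-r)$. Since rank and nullity increase strictly, a chain in $\cC$ has at most $m-1$ members, and this bounds the length. For sharpness, take $M=U_{1,2}^{\oplus m}$ and $N=U_{m,2m}$, and add to both $n-2m$ loops if $r=m$, or $n-2m$ coloops otherwise. Then $W$ is the proper part of a Boolean lattice of rank $m$, which is a sphere of dimension $m-2$. So $\Hom_\cV(M,N[m-1])\ne0$, and no shorter resolution exists.
\end{proof}

\begin{corollary}
Fix a $\kk$-linear abelian category as target. Restriction to $\Sch$ is an equivalence from the category of exact valuations to the category of functors $\Psi$ on $\Sch$ for which every $\Psi(R(M))$ is exact outside degree $0$.
\end{corollary}

\begin{proof}
Compose $\cK\to\cV$ with an inverse of $\cS\to\cV$. This gives a triangulated functor $\rho:\cK\to\cS$ with $\rho(M)\cong R(M)$. By Theorem \ref{th:category}, there is a natural morphism $\rho(X)\to X$ with cone in $\cI$. For an exact valuation $\Phi$, the map $\Phi(\rho(M))\to\Phi(M)$ is therefore a quasi-isomorphism, naturally in $M$ and $\Phi$.

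Conversely, given $\Psi$ as in the statement, put $\Phi(M)=H^0(\Psi(\rho(M)))$. This functor extends $\Psi$. Since $\rho$ kills squares, the maps $\rho(M^\pm)\to\rho(M^+\oplus M^-)\to\rho(M)$ belong to a distinguished triangle. Its long exact sequence shows that $\Phi$ is exact on squares, so $\Phi$ is an exact valuation. The two constructions are mutually inverse.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $\Phi$ be a valuative functor to finite-dimensional rational vector spaces which is also functorial for permutations of $[n]$. Let $\Gamma$ be a group of automorphisms of $M$. In the representation ring of $\Gamma$,
\[
\Phi(M)=\sum_{D}\Ind_{\Gamma_D}^{\Gamma}\sum_{C\subseteq D}(-1)^{|D\setminus C|}\,\Phi(S_C),
\]
where $D$ runs over orbit representatives in $\cC$ and $\Gamma_D$ is the stabilizer of $D$.
\end{corollary}

\begin{proof}
The resolution $\Phi(R(M))\to\Phi(M)$ is $\Gamma$-equivariant. The stabilizer of a chain fixes each of its flats, so a flag $C_0\subsetneq\cdots\subsetneq C_p$ has stabilizer $\Gamma_{C_p}$. The sum of $(-1)^p$ over the flags from $C$ to $D$ is the M\"obius function $(-1)^{|D\setminus C|}$ of a Boolean lattice.
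\end{proof}

\section{\textsf{Related work.}}\label{sec:related}

Theorem \ref{th:ranks} was known for a single set and for a chain \cite{AFR,DF}, and chains are treated categorically in \cite{EMPV}. Conditions on chains of flats and of cyclic flats appear in Ferroni and Schr\"oter \cite{FS} and in Fink and Olarte \cite{FO}. To our knowledge, the characterizations in Theorems \ref{th:ranks} and \ref{th:activities} are new. They concern all the values of a statistic at once. One particular condition on a family which is not almost nested can still be a valuation, as happens in \cite{FO}. We do not classify such conditions, although \eqref{eq:four} is a test for each one.

Derksen and Fink \cite{DF} proved that Schubert matroids give a basis of the valuative group, and that subdivisions generate all linear relations among the indicator functions of matroid polytopes. Theorem \ref{th:category} lifts both statements to complexes. Lemma \ref{lem:square} uses their idea of subdividing a Minkowski sum in a direction $e_j-e_i$. The operation $M\mapsto M^+$ is a relative of shifting in extremal set theory. Eur, Huh and Larson \cite[Appendix A]{EHL} compare several notions of valuation. By \eqref{eq:four}, the classical identity $f(P\cup P')+f(P\cap P')=f(P)+f(P')$ already suffices for matroids, even when it is imposed only where all four sets are matroid polytopes.

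Valuative functors and the category $\cV$ are due to Elias, Miyata, Proudfoot and Vecchi \cite{EMPV}. They show that the Orlik--Solomon algebra and the Chow ring give valuative functors, and they obtain a method for equivariant computations with split matroids. Corollary \ref{cor:equiv} applies to their functors for every matroid. For trivial $\Gamma$ it reduces to the expansion by chains of cyclic flats of Hampe \cite{Hampe} and Ferroni \cite{Ferroni}.

The closest antecedent of Theorem \ref{th:category} is the work of Sanchez \cite{Sanchez}. He proves that loopless Schubert matroids index a full strongly exceptional collection of line bundles on the permutohedral variety. His tools are constructible sheaves, a truncated Brianchon--Gram complex, and the topology of set differences of polytopes. Proposition \ref{prop:orth} and Theorem \ref{th:res} are analogues of his vanishing theorem and his resolution. Our proof of the former uses the observation on flags in \cite[Proposition 6.1]{AFR}. The category $\cV$ is defined by subdivisions alone, so exactness as a complex of sheaves does not by itself say anything about an arbitrary valuative functor. The equality $\cI=\cE$, which the squares provide, supplies that step.

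Finally, Eur, Sanchez and Supina \cite{ESS} found the universal valuative invariant of Coxeter matroids. They note that intersecting with the ambient polytope need not preserve Coxeter matroid polytopes. Our construction of squares depends on such intersections through Lemma \ref{lem:closed}, and we make no claim in that generality.

\end{document}
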